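\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem,thmtools,thm-restate}
\usepackage{hyperref}

\newcommand\Gt{{\widetilde G}}
\newcommand\ka{{k^{\mathrm a}}}
\newcommand\ks{{k^{\mathrm s}}}
\newcommand\ad{\mathrm{ad}}
\newcommand\sico{\mathrm{sc}}
\newcommand\sm{\mathrm{sm}}
\newcommand\Sph{\mathscr S}
\newcommand\bA{\mathbf A}
\newcommand\bX{\mathbf X}
\newcommand\cG{\mathcal G}
\newcommand\g{\mathfrak g}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
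\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\title[Group actions without smoothness hypotheses]
{On group actions on reductive groups and spherical buildings,
without smoothness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an affine group scheme $\Gamma$ of finite type over a field $k$ act on a
connected, reductive $k$-group $\Gt$, and let $G$ be the largest smooth,
connected subgroup of $\Gt^\Gamma$. Assume that $\Gamma^\circ$ acts through a
linearly reductive group, and that each geometric point of $\Gamma$ preserves
some Borel--torus pair. We show that $G$ is the semidirect product of a
reductive group and a split unipotent group of class at most $2$, and that $G$
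is reductive exactly when its split tori account for all the $\Gamma$-fixed
points in the spherical building of $\Gt$. This removes both smoothness
hypotheses from a theorem of Adler, Lansky, and Spice, and shows that their
conjecture on spherical buildings holds precisely when $G$ is reductive.
The proof rests on a transfer theorem for subgroups of index prime to the
characteristic, and uses nothing about finite simple groups. It also gives a
result over an arbitrary base scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$, and write $p$ for its characteristic exponent. Suppose that
a $k$-group scheme $\Gamma$ acts on a connected, reductive $k$-group $\Gt$,
and let $G$ be the largest smooth, connected subgroup of the fixed-point
scheme $\Gt^\Gamma$. We would like to know whether $G$ is reductive, and
whether its spherical building $\Sph(G)$ is the set of $\Gamma$-fixed points
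in $\Sph(\Gt)$.

Prasad and Yu \cite[Theorem 2.1 and Proposition 3.4]{PY} answered both
questions affirmatively for finite groups of order prime to $p$. Reductivity
is also known for linearly reductive $\Gamma$ \cite[Proposition A.8.12]{CGP}.
A second line of work, going back to Steinberg \cite{St}, concerns
\emph{quasisemisimple} actions, namely, those that preserve a Borel--torus
pair. Achar, Louren\c co, Richarz, and Riche \cite{ALRR} treat, over any base,
the actions that preserve a pinning.

Adler, Lansky, and Spice \cite{ALS} brought the two lines together. We refer
to the three main theorems of \cite[\S3]{ALS}, in order, as their Theorems 1,
2, and 3. In all of them $\Gamma$ is smooth. Theorem 1 answers both questions
affirmatively for actions that are quasisemisimple over $k$. Theorem 2
concerns actions that become quasisemisimple over an algebraic closure $\ka$.
There $G$ is an extension of a reductive group by a split unipotent group, and
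the fixed points in the building are the subject of a conjecture
\cite[Conjecture 9.2]{ALS}. Theorem 3 lets the Borel--torus pair depend on the
element $\gamma\in\Gamma(\ka)$. It answers both questions affirmatively, but
requires that every such $\gamma$ have smooth fixed-point group on the adjoint
group. Without that requirement $G$ need not be reductive
\cite[Example 10.3.5]{ALS}.

Our main result, Theorem \ref{thm:main}, describes what happens when the
Borel--torus pair may depend on $\gamma$ and neither rationality nor
smoothness is assumed. The group $G$ is then a semidirect product $L\ltimes U$,
with $L$ reductive and $U$ split unipotent of class at most $2$. Moreover, $U$
is the only obstruction to the statement about buildings: every fixed point of
$\Sph(\Gt)$ comes from a split torus in $G$ if and only if $U$ is trivial.

This goes beyond \cite{ALS} in several further respects. First, $\Gamma$
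itself need not be smooth. Second, we decide \cite[Conjecture 9.2]{ALS} in all
cases: it is true when $G$ is reductive, and false otherwise (Corollary
\ref{cor:conj}). Third, we answer the question in \cite[\S3]{ALS} about
smoothability of $(\Gt^\Gamma)^\circ$. Fourth, the proof of
\cite[Theorem 3]{ALS} uses the Feit--Thompson theorem, the classification of
finite simple groups of order prime to $3$, computations in types
$\mathsf D_4$ and $\mathsf E_6$, and the theorem of Prasad and Yu. We need none
of these.

What replaces them is Theorem \ref{thm:transfer}. It says that the property of
acting completely reducibly \emph{and} with smooth fixed-point group passes
from a subgroup of index prime to $p$ to the whole group. (Complete
reducibility alone does not; see Example \ref{ex:S3}.) This theorem makes no
mention of quasisemisimplicity. Its proof also leads to Theorem
\ref{thm:relative}, a version of \cite[Theorem 3]{ALS} over an arbitrary base.

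Several of our tools are borrowed. Complete reducibility is Serre's notion
\cite{Se}; see \cite{GLR} for groups of automorphisms, and \cite{BMRT10} for
its interplay with smoothness of centralizers. For linear representations,
transfer from a subgroup of index prime to $p$ is the relative form of
Maschke's theorem. Studying cocycles in a unipotent radical one layer at a time
is standard; see, for example, \cite{Stewart}. The passage from complete
reducibility to reductivity follows \cite{Ri88,BMR,BMRT13}. Finally, the role
of symmetric bilinear forms in characteristic $2$ is made clear in
\cite[\S8]{ALS}, for actions that are quasisemisimple over $\ka$.

We proceed as follows. After fixing notation in \S\ref{sec:notation}, we state
our theorems in \S\ref{sec:main}. In \S\ref{sec:general} we relate complete
reducibility to buildings and to reductivity. Theorem \ref{thm:transfer} is
proved in \S\ref{sec:transfer}. In \S\ref{sec:noncritical} we apply it to all
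almost-simple groups, apart from outer actions on $\mathsf A_{2n}$ in
characteristic $2$. Those are analyzed in \S\ref{sec:critical} by means of
algebras with involution. We prove Theorems \ref{thm:main} and
\ref{thm:relative} in \S\S\ref{sec:proof-main}, \ref{sec:proof-relative}.

\section{Notation and recollections}
\label{sec:notation}

\subsection{Groups and actions}

Let $\ks$ be the separable closure of $k$ in $\ka$. A \emph{$k$-group} is an
affine group scheme of finite type over $k$. Subgroups are closed and defined
over $k$, and reductive groups are connected. We write $H^\circ_\sm$ for the
largest smooth, connected subgroup of a $k$-group $H$. Its formation commutes
with separable extensions. If $k$ equals $\ks$, then the largest smooth
subgroup $H_\sm$ is the closure of $H(k)$ \cite[Lemma C.4.1]{CGP}. We call
$H^\circ$ \emph{smoothable} if $\dim H^\circ_\sm=\dim H$. This agrees with the
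terminology of \cite{ALS}, by \cite[Remark 2.2.2]{ALS}.

A $k$-group is \emph{linearly reductive} if its representations are
semisimple. This property is insensitive to field extension, and is preserved
by quotients and by group extensions. We use the following facts without
comment. Whether a $k$-group $\Gamma$ preserves, or fixes, a closed subscheme
can be tested on $\Gamma^\circ$ and on $\Gamma(\ka)$. A connected group acts
trivially on any group of multiplicative type. Formation of fixed points
commutes with base change and with passage to Lie algebras.

A cocharacter $\lambda$ of a smooth $k$-group $H$ determines smooth subgroups
$P_H(\lambda)=U_H(\lambda)\rtimes C_H(\lambda)$, with $U_H(\lambda)$ connected
\cite[Proposition 2.1.8]{CGP}. We omit the subscript when $H$ is the reductive
group $\Gt$ under consideration. If $P$ is a parabolic subgroup of $\Gt$ with
Levi component $M$, then $\lambda_{P,M}$ denotes the sum of the coroots
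attached to the unipotent radical of $P$, for any maximal torus in $M_\ks$.
It is a central cocharacter of $M$ that depends only on $(P,M)$, and satisfies
$P(\lambda_{P,M})=P$ and $C(\lambda_{P,M})=M$.

We write $\Gt_\ad$ for the adjoint quotient of $\Gt$, and $\Gt_\sico$ for its
simply connected cover. Their common automorphism group scheme is a smooth
$k$-group with identity component $\Gt_\ad$. An automorphism of $\Gt$ is
\emph{quasisemisimple} if it preserves a Borel subgroup and a maximal torus in
it.

\begin{defn}
\label{defn:actions}
Let a $k$-group $\Gamma$ act on a reductive $k$-group $\Gt$, and let
$\overline\Gamma$ be its image in $\Aut(\Gt_\ad)$.
\begin{enumerate}[label=(\alph*)]
\item The action is \emph{completely reducible} if every $\Gamma$-stable
parabolic subgroup of $\Gt$ has a $\Gamma$-stable Levi component. This
condition depends only on the action on $\Gt_\ad$.
\item The action is \emph{weakly quasisemisimple} if $\overline\Gamma{}^\circ$
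is linearly reductive, and every element of $p$-power order in
$\overline\Gamma(\ka)$ is a quasisemisimple automorphism of $(\Gt_\ad)_\ka$.
\item An almost-simple component of $\Gt_\ks$ is \emph{critical} if $p$ equals
$2$, the component has type $\mathsf A_{2n}$, and some element of
$\Gamma(\ka)$ preserves it and acts on it by a non-inner automorphism.
\end{enumerate}
\end{defn}

If $\Gamma$ is smooth and every element of $\Gamma(\ka)$ acts
quasisemisimply, then $\overline\Gamma{}^\circ$ is a smooth, connected group of
semisimple elements, hence a torus. Thus all the actions considered in the
main theorems of \cite{ALS} are weakly quasisemisimple.

\subsection{Spherical buildings}

The spherical building $\Sph(\Gt)$ of \cite{CLT} is glued from the spheres
$\Sph(T)$ of rays in $\bX_*(T)\otimes\mathbb R$, as $T$ ranges over the split
tori in $\Gt$. Embeddings of reductive groups, and field extensions, induce
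injections of buildings; see \cite[\S4]{CLT} and \cite[\S4.4]{ALS}. A point $x$
determines a parabolic subgroup $P(x)$, and is fixed by $P(x)(k)$. For every
Levi component $M$ of $P(x)$, the point $x$ lies in the sphere of the maximal
split, central torus in $M$. We put
\[
\Sph(\Gt)^\Gamma=\{x\in\Sph(\Gt)\cap\Sph(\Gt_\ka)^{\Gamma(\ka)}
 \mid \text{$P(x)$ is $\Gamma$-stable}\}.
\]
The condition on $P(x)$ is automatic if $\Gamma$ is smooth, so in that case
this is the set studied in \cite{ALS}.

\section{Statements of the main theorems}
\label{sec:main}

\begin{notation}
\label{notn:main}
Let $\Gamma$ be a $k$-group, not necessarily smooth, acting on a reductive
$k$-group $\Gt$. Put $G=(\Gt^\Gamma)^\circ_\sm$. Call a point of $\Sph(\Gt)$
\emph{toral} if it lies in $\Sph(T)$ for some split torus $T$ in $G$.
\end{notation}

If $G$ is reductive, then the set of toral points is the image of $\Sph(G)$.

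\begin{restatable}{mainthm}{thmmain}
\label{thm:main}
Suppose that the action of $\Gamma$ on $\Gt$ is weakly quasisemisimple.
\begin{enumerate}[label=(\arabic*)]
\item $G$ has a split unipotent, normal subgroup $U$, of nilpotency class at
most $2$, with reductive quotient. Each maximal torus in $G$ lies in a unique
subgroup $L$ such that $G=L\ltimes U$.
\item The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $G$ is reductive.
\item The action is completely reducible.
\item Every point of $\Sph(\Gt)^\Gamma$ is toral.
\end{enumerate}
When they hold, $\Sph(G)\to\Sph(\Gt)^\Gamma$ is a bijection.
\item If $(\Gt_\ad)^\Gamma$ is smooth, then the conditions in (2) hold, and
$(\Gt^\Gamma)^\circ$ equals $(Z(\Gt)^\Gamma)^\circ\cdot G$. If there is no
critical component, then $(\Gt_\ad)^\Gamma$ is smooth.
\item Suppose that each critical component is preserved by an element of
$\Gamma(\ks)$ that acts on it by a non-inner automorphism, quasisemisimple over
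$\ks$. Then $(\Gt^\Gamma)^\circ$ is smoothable.
\end{enumerate}
\end{restatable}

The hypotheses of \cite[Theorem 3]{ALS} exclude critical components (Remark
\ref{rem:compare}), so that theorem is contained in part (3). Part (1) sharpens
\cite[Theorem 2(1)]{ALS} even under the hypotheses there, since Levi factors
need not exist, or descend from $\ks$, in general \cite{McN}. The hypothesis of
(4) holds if $\Gamma$ is smooth and every element of $\Gamma(\ks)$ is a
quasisemisimple automorphism of $\Gt_\ks$. Thus smoothability survives the
removal of the smoothness hypothesis from \cite[Theorem 3]{ALS}, provided that
quasisemisimplicity holds over $\ks$. Some such proviso is necessary, by
\cite[Example 8.12]{ALS}.

\begin{restatable}{mainthm}{thmtransfer}
\label{thm:transfer}
Suppose that $\Gamma_\ka$ has an open subgroup, of index prime to $p$, that is
the product $N\Delta$ of a linearly reductive, normal subgroup $N$ and a
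subgroup $\Delta$. If $\Delta$ acts completely reducibly on $\Gt_\ka$ and
$(\Gt_\ka)^\Delta$ is smooth, then the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\Gt^\Gamma$ is smooth.
\item $\Gamma$ acts completely reducibly on $\Gt$.
\item $G$ is reductive, and $\Sph(G)\to\Sph(\Gt)^\Gamma$ is a bijection.
\end{enumerate}
\end{restatable}

\begin{restatable}{mainthm}{thmrelative}
\label{thm:relative}
Let a finite abstract group $\Gamma$ act on a semisimple group scheme $\cG$,
adjoint or simply connected, over a scheme $S$. Suppose, for every
$\gamma\in\Gamma$ of prime-power order, that $\cG^\gamma$ is smooth over $S$
and that $\gamma$ is quasisemisimple on every geometric fiber. Then
$\cG^\Gamma$ is smooth over $S$, and its relative identity component is a
reductive group scheme.
\end{restatable}

Near a point $s$ of $S$, the hypothesis on $\gamma$ is automatic if the order
of $\gamma$ is invertible at $s$, by \cite[Theorem 7.5]{St} and
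\cite[Proposition A.8.10]{CGP}. By \cite[Theorem 1.1(3)]{ALRR}, it also holds if
$\gamma$ preserves a pinning \'etale-locally, unless the fiber at $s$ has a
component that is critical for $\langle\gamma\rangle$. The pinning may depend
on $\gamma$.

\section{Generalities}
\label{sec:general}

We keep Notation \ref{notn:main}, with no assumption on the action.

\subsection{Complete reducibility}

Lemma \ref{lem:toral} is a variant, for group schemes, of
\cite[Lemma 4.4.3]{ALS}.

\begin{lem}
\label{lem:toral}
If $x\in\Sph(\Gt)$ is toral, then $x$ lies in $\Sph(\Gt)^\Gamma$, and $P(x)$
equals $P(\lambda)$ for some $\lambda\in\bX_*(G)$. Conversely, if $x$ lies in
$\Sph(\Gt)^\Gamma$ and $M$ is a $\Gamma$-stable Levi component of $P(x)$, then
$x$ lies in $\Sph(T)$ for some split torus $T$ in $G\cap Z(M)$.
\end{lem}

\begin{proof}
If $x$ lies in $\Sph(T)$ with $T\subseteq G$, then choose
$\lambda\in\bX_*(T)$ on which each weight of $T$ in $\Lie(\Gt)$ has the same
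sign as on $x$. Then $P(x)=P(\lambda)$ is $\Gamma$-stable, and $\Gamma(\ka)$
fixes $x$.

For the converse, let $A$ be the maximal split torus in $Z(M)$, so that $x$ is
a ray in $\bX_*(A)\otimes\mathbb R$. Since $\Gamma^\circ$ acts trivially on
$Z(M)$, the group $\Gamma(\ka)$ acts on $\bX_*(Z(M)_\ka)\otimes\mathbb R$
through a finite quotient. It preserves the ray $x$, hence fixes it pointwise.
The $\Gamma(\ka)$-fixed vectors in $\bX_*(A)\otimes\mathbb R$ form a rational
subspace. Let $T$ be the corresponding subtorus of $A$.
\end{proof}

\begin{cor}
\label{cor:cr}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The action is completely reducible.
\item Every point of $\Sph(\Gt)^\Gamma$ is toral.
\item Every $\Gamma$-stable parabolic subgroup of $\Gt$ equals $P(\lambda)$ for
some $\lambda\in\bX_*(G)$.
\item For every $\Gamma$-stable parabolic subgroup $P$ of $\Gt$, we have
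$P_\ka=P(\lambda)$ for some $\lambda\in\bX_*(G_\ka)$.
\end{enumerate}
In particular, complete reducibility descends from $\ks$ to $k$, and descends
from $\ka$ to $k$ if $\Gt^\Gamma$ is smooth.
\end{cor}

\begin{proof}
Lemma \ref{lem:toral} shows that (a) implies (b). If $P$ is proper and
$\Gamma$-stable, then the point of the building defined by $\lambda_{P,M}$ is
independent of $M$, even over $\ka$, so it lies in $\Sph(\Gt)^\Gamma$. Thus the
same lemma shows that (b) implies (c). Clearly (c) implies (a) and (d).

Assume (d). The group $P\cap G$ is smooth, because its base change is
$P_{G_\ka}(\lambda)$. Let $T$ be a maximal torus in it. After conjugation by
$(P\cap G)(\ka)$, we may assume that $\lambda$ lies in
$\bX_*(T_\ka)=\bX_*(T_\ks)$. All the Galois conjugates of $\lambda$ define
$P_\ks$, so each weight of $T_\ks$ in $\Lie(\Gt_\ks)$ has the same sign on all
of them. Their sum is therefore a cocharacter of $T$ that defines $P$. This
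gives (c).
\end{proof}

\begin{lem}
\label{lem:lift-tori}
Every torus in $(\Gt_\ad)^\Gamma$ is the image of a torus in $G$. In
particular, if $((\Gt_\ad)^\Gamma)^\circ_\sm$ is reductive, then $G$ maps onto
it.
\end{lem}

\begin{proof}
The preimage $D$ in $\Gt$ of such a torus $T$ is $\Gamma$-stable and of
multiplicative type. Thus $\Gamma^\circ$ acts trivially on $D$. The surjection
$\bX_*(D_\ka)\otimes\mathbb Q\to\bX_*(T_\ka)\otimes\mathbb Q$ remains surjective
on invariants under the finite group $\pi_0(\Gamma)(\ka)$, so the maximal torus
in $D^\Gamma$ maps onto $T$. The last statement follows because a reductive
group is generated by its tori \cite[Proposition A.2.11]{CGP}.
\end{proof}

For smooth $\Gamma$, Proposition \ref{prop:reductive} is contained in
\cite[Proposition 3.12 and \S6]{BMR}. The proof by closed orbits, using the
generic tuples of \cite{BMRT13}, works for group schemes as well.

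\begin{prop}
\label{prop:reductive}
If $k$ is algebraically closed and the action is completely reducible, then $G$
is reductive.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lift-tori}, and since $Z(\Gt)$ is of multiplicative type, we
may assume that $\Gt$ is adjoint. Embed $\bA=\Aut(\Gt)$ in some $\GL(V)$. Let
$a=(a_1,\dots,a_n)$ be a basis of the smallest linear subspace of $\End(V)$
through which $\Gamma\to\End(V)$ factors. The stabilizer of $a$ in $\Gt(k)$,
acting by simultaneous conjugation, is $\Gt^\Gamma(k)$. The reduced stabilizer
of a point with affine orbit has reductive identity component \cite{Ri77}, so
it suffices to show that the orbit of $a$ is closed. By the Hilbert--Mumford
theorem \cite[Theorem 1.4]{Ke}, we need only show that
$\lim_{t\to0}\lambda(t)\cdot a$ lies in the orbit, for every nontrivial
$\lambda\in\bX_*(\Gt)$ for which the limit exists.

For such $\lambda$, the group $\Gamma$ maps into
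$\bA\cap P_{\GL(V)}(\lambda)=U(\lambda)\rtimes C_\bA(\lambda)$, so $\lambda$
defines a point of $\Sph(\Gt)^\Gamma$. By hypothesis, there is some
$u\in U(\lambda)(k)$ such that $C(\Int(u)\lambda)$ is $\Gamma$-stable. By Lemma
\ref{lem:toral}, the cocharacter $\Int(u)\lambda$ is $\Gamma$-fixed. Thus
$\lambda$ fixes $u^{-1}\cdot a$, and
$\lambda(t)\cdot a=(\lambda(t)u\lambda(t)^{-1})u^{-1}\cdot a$ tends to
$u^{-1}\cdot a$.
\end{proof}

\subsection{Almost-simple components}

Compare Lemma \ref{lem:components} to \cite[Remark 4.3.7]{ALS}.

\begin{lem}
\label{lem:components}
Suppose that $k$ is separably closed, and that $\Gt$ is adjoint or simply
connected. Write $\Gt_i$ for its almost-simple components, and $\Gamma_i$ for
their stabilizers in $\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item Projection identifies $\Gt^\Gamma$ with $\prod\Gt_i^{\Gamma_i}$, the
product over any set of representatives for the $\Gamma(\ka)$-orbits of
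components.
\item If each $\Gamma_i$ acts completely reducibly on $\Gt_i$, then $\Gamma$
acts completely reducibly on $\Gt$.
\item If the action of $\Gamma$ on $\Gt$ is weakly quasisemisimple, then so is
that of each $\Gamma_i$ on $\Gt_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\Gamma_i$ is open. We may check (a) over $\ka$, where the inverse map
sends a point $g$ of $\Gt_i^{\Gamma_i}$ to $\prod\gamma(g)$, the product over
$\Gamma(\ka)/\Gamma_i(\ka)$.

For (b), let $P=\prod P_i$ be a $\Gamma$-stable parabolic subgroup. By (a) and
Corollary \ref{cor:cr}, there is some $\lambda\in\bX_*(G)$ such that
$P(\lambda)$ and $P$ have the same factor at each representative. Both are
$\Gamma$-stable, so they are equal.

For (c), the image of $\Gamma_i^\circ=\Gamma^\circ$ in $\Aut(\Gt_i)$ is a
quotient of $\overline\Gamma{}^\circ$. By the Jordan decomposition, an element
of $p$-power order in the image of $\Gamma_i(\ka)$ lifts to an element of
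$p$-power order. The lift preserves a Borel--torus pair in $\Gt_\ka$, hence one
in $(\Gt_i)_\ka$.
\end{proof}

\subsection{Levi decompositions}

\begin{defn}
A decomposition $H=L\ltimes U$ of a $k$-group is \emph{rigid} if $L$ is
reductive, $U$ is split unipotent of class at most $2$, and $L$ centralizes
$U^{Z(L)}$. Here $Z(L)$ is the scheme-theoretic center.
\end{defn}

A product of rigid decompositions is clearly rigid.

\begin{lem}
\label{lem:rigid}
Suppose that $k$ is separably closed, and that $H=L\ltimes U$ is rigid.
\begin{enumerate}[label=(\alph*)]
\item Every central subgroup $K$ of multiplicative type lies in $L$, and
$H/K=(L/K)\ltimes U$ is rigid.
\item Every maximal torus in $H$ lies in a unique complement to $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a maximal torus in $L$. The group $KT$ is of multiplicative type, so
it embeds in $H/U$, where the image of $T$ is its own centralizer. Thus $K$
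lies in $T$. Since $Z(L)$ maps into $Z(L/K)$, we have (a).

The maximal tori in $H$ are $H(k)$-conjugate \cite[Theorem C.2.3]{CGP}, so it
suffices to prove (b) for $T$. Let $L'$ be a complement containing $T$. The
centers of $L$ and $L'$ are subgroups of $T$ with the same image in $H/U$, so
they are equal. Hence $L'$ lies in $C_H(Z(L))=L\times U^{Z(L)}$, and is the
graph of a homomorphism $L\to U^{Z(L)}$. This homomorphism is trivial on tori,
hence is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}
\label{sec:transfer}

\thmtransfer*

Once (1) and (2) are known over $\ka$, the theorem follows from Corollary
\ref{cor:cr} and Proposition \ref{prop:reductive}. We therefore assume
throughout this section that $k$ is algebraically closed, and that the
hypotheses of the theorem hold. Put $\g=\Lie(\Gt)$. Cocycles are morphisms of
schemes, and formulas involving $\gamma$ refer to functorial points of
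$\Gamma$.

\begin{lem}
\label{lem:average}
Let $V$ be a finite-dimensional representation of $\Gamma$, and
$c\colon\Gamma\to V$ a cocycle that vanishes on $\Delta$. Then there is some
$v\in V^\Delta$ such that $c(\gamma)=v-\gamma v$.
\end{lem}

\begin{proof}
Make $W=V\oplus k$ into a representation by
$\gamma(v,t)=(\gamma v+tc(\gamma),t)$. Then $(0,1)$ is $\Delta$-fixed. The
space $W$ is the direct sum of $W^N$ and the annihilator of $(W^*)^N$. Both
summands are $N\Delta$-stable, and the second lies in $V$. The component $w$ of
$(0,1)$ in $W^N$ is thus fixed by $N\Delta$, and has second coordinate $1$.
Average $w$ over $\Gamma(k)/(N\Delta)(k)$, a set of cardinality prime to $p$.
The result is a vector $(v,1)$ fixed by $\Gamma(k)$ and by $\Gamma^\circ$,
hence by $\Gamma$. So $c(\gamma)$ equals $v-\gamma v$. Since $c$ vanishes on
$\Delta$, the vector $v$ is $\Delta$-fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}(1)]
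We verify the infinitesimal criterion. Let $A$ be a finite-dimensional, local
$k$-algebra, and $J$ an ideal of square zero. Since $\Gt^\Delta$ is smooth, any
$\bar g\in\Gt^\Gamma(A/J)$ lifts to some $g\in\Gt^\Delta(A)$. Identify the
kernel of reduction modulo $J$ with $\g\otimes J$. Then
$c(\gamma)=g^{-1}\gamma(g)$ is a cocycle with values in $\g\otimes J$ that
vanishes on $\Delta$. With $v$ as in Lemma \ref{lem:average}, we have
$\gamma(gv)=g\cdot(c(\gamma)+\gamma v)=gv$. Thus $gv$ is a lift of $\bar g$ to
$\Gt^\Gamma(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}(2)]
Let $P$ be a $\Gamma$-stable parabolic subgroup, and $U$ its unipotent radical.
Choose a $\Delta$-stable Levi component $M$, and put $\lambda=\lambda_{P,M}$.
This cocharacter is fixed by $\Delta(k)$ and by $\Delta^\circ$, so it is a
cocharacter of the smooth group $H=(\Gt^\Delta)^\circ$.

For $n\ge1$, write $\g_n$ for the $n$-weight space of $\lambda$ in $\g$, and
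$U_n$ for the subgroup generated by the root groups of weight at least $n$
(for a maximal torus in $M$). Then $U_1$ equals $U$, and $[U,U_n]$ lies in
$U_{n+1}$. The quotient $U_n/U_{n+1}$ is the vector group $\g_n$. An
automorphism of it that commutes with $\lambda$ is homogeneous of degree $1$,
hence linear.

We claim that
\begin{equation}
\label{eq:onto}
U_n^\Delta(k)\longrightarrow\g_n^\Delta\quad\text{is surjective.}
\end{equation}
By \cite[Proposition 3.3.6]{CGP}, a smooth, connected group with an action of
$\GL_1$ has a largest stable, smooth, connected subgroup all of whose weights
are at least $n$, and the Lie algebra of that subgroup is the sum of the
corresponding weight spaces. For $\Gt$ the subgroup is $U_n$. For $H$ it is
therefore a smooth subgroup $H_n$ of $U_n^\Delta$ with Lie algebra
$\bigoplus_{m\ge n}\g_m^\Delta$. The homomorphism $H_n\to\g_n^\Delta$ is
surjective on Lie algebras, hence surjective. This proves \eqref{eq:onto}.

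Put $\bA=\Aut(\Gt_\ad)$, and identify $U$ and $\lambda$ with their images
there. The stabilizer of $P$ in $\bA$ is smooth, since it meets $\Gt_\ad$ in
the image of $P$. Each of its $k$-points is the product of an element of
$U(k)$ and an element that preserves $M$, and so fixes $\lambda$. Thus the
stabilizer is $U\rtimes C_\bA(\lambda)$. Accordingly, write the action map as
$\rho(\gamma)=c(\gamma)\rho_0(\gamma)$. Here
$\rho_0\colon\Gamma\to C_\bA(\lambda)$ is a homomorphism, and
$c\colon\Gamma\to U$ is a cocycle for the action through $\rho_0$. Since
$\Delta$ fixes $\lambda$, the cocycle is trivial on $\Delta$.

Suppose that $c$ takes values in $U_n$. By Lemma \ref{lem:average}, its image
in $\g_n$ is $\gamma\mapsto v-\rho_0(\gamma)v$ for some $v\in\g_n^\Delta$. Use
\eqref{eq:onto} to lift $v$ to $u\in U_n^\Delta(k)$, and replace $\rho$ by
$\Int(u)^{-1}\circ\rho$. This leaves $\rho_0$ unchanged, and replaces $c$ by
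\[
\gamma\longmapsto u^{-1}\,c(\gamma)\,\rho_0(\gamma)u\rho_0(\gamma)^{-1}.
\]
The new cocycle takes values in $U_{n+1}$, and is still trivial on $\Delta$.
After finitely many steps the cocycle is trivial. Thus the original action
fixes a $U(k)$-conjugate of $\lambda$ in $\Gt_\ad$, and so preserves a Levi
component of $P$.
\end{proof}

\section{Non-critical actions on almost-simple groups}
\label{sec:noncritical}

Lemma \ref{lem:one-element} is known; for (a), see
\cite[Proposition 7.5]{ALS}. We include the short deductions.

\begin{lem}
\label{lem:one-element}
Suppose that $k$ is algebraically closed, and let $\gamma$ be a quasisemisimple
automorphism of $\Gt$ of $p$-power order.
\begin{enumerate}[label=(\alph*)]
\item $\langle\gamma\rangle$ acts completely reducibly.
\item If $\gamma$ is inner, then it is trivial.
\item If $\Gt$ is almost simple, and adjoint or simply connected, then
$\Gt^\gamma$ is smooth, except possibly when $p$ equals $2$ and $\Gt$ has type
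$\mathsf A_{2n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(B,T)$ be a $\gamma$-stable Borel--torus pair. By the Bruhat decomposition,
a parabolic subgroup can be written uniquely as $uP'u^{-1}$, where $P'$
contains $T$, and $u$ lies in the group generated by the root groups of $B$
that are not in $P'$. If the subgroup is $\gamma$-stable, then uniqueness shows
that $\gamma$ preserves $P'$ and fixes $u$. So $\gamma$ preserves $uM'u^{-1}$,
where $M'$ is the Levi component of $P'$ containing $T$. This gives (a).

An inner $\gamma$ lies in $(T/Z(\Gt))(k)$, which has no nontrivial element of
$p$-power order. This gives (b).

A power of $\gamma$ that fixes a simple root acts on its root space by a root
of unity of $p$-power order, hence trivially. Thus $\gamma$ preserves a
pinning. By \cite[Theorem 1.1(3)]{ALRR}, the fixed-point group of a pinned
action is smooth provided that the coinvariants of $\bX^*(T)$ have no
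$p$-torsion and, if $p$ equals $2$, the stabilizer of each component of type
$\mathsf A_{2n}$ acts trivially on it. In (c), the coinvariants are torsion
free, since $\gamma$ permutes a basis of $\bX^*(T)$, namely, the simple roots
or the fundamental weights.
\end{proof}

\begin{prop}
\label{prop:noncritical}
Suppose that $k$ is separably closed, that $\Gt$ is almost simple and either
adjoint or simply connected, and that $\Gamma$ is a subgroup of $\Aut(\Gt)$
whose action is weakly quasisemisimple.
\begin{enumerate}[label=(\alph*)]
\item $N=\Gamma\cap\Gt_\ad$ is linearly reductive.
\item If $\Gt$ is not critical, then $\Gt^\Gamma$ is smooth, $G$ is reductive,
and the action is completely reducible.
\end{enumerate}
\end{prop}

\begin{proof}
The group $N^\circ=\Gamma^\circ$ is linearly reductive. An element of $p$-power
order in $\pi_0(N)(\ka)$ lifts to such an element of $N(\ka)$, which is trivial
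by Lemma \ref{lem:one-element}(b). Thus $\pi_0(N)$ has order prime to $p$, and
(a) follows.

The group $\Gamma/N$ embeds in the automorphism group of the Dynkin diagram, so
its order divides $6$. If the order is prime to $p$, then apply Theorem
\ref{thm:transfer} with $\Delta$ trivial. Otherwise, lift an element of order
$p$ to an element $\gamma\in\Gamma(\ka)$ of $p$-power order. Then
$N_\ka\langle\gamma\rangle$ has index prime to $p$. By Lemma
\ref{lem:one-element}, Theorem \ref{thm:transfer} applies with
$\Delta=\langle\gamma\rangle$.
\end{proof}

\section{Critical actions on special linear groups}
\label{sec:critical}

Throughout this section, $k$ is separably closed and $p$ equals $2$. If a group
$U$ acts linearly on a space $E$, then $[U,E]$ denotes the annihilator of
$(E^*)^U$.

\subsection{Symmetric bilinear forms}

Let $b$ be a nondegenerate, symmetric bilinear form on a finite-dimensional
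space $E$. The map $x\mapsto b(x,x)$ is additive, and semilinear for the
Frobenius map. Its kernel $I$ is therefore a subspace, on which $b$ is
alternating with radical $R=I\cap I^\perp$. Choose a complement $Y$ to $R$ in
$I$, and let $\Sp(Y)$ act trivially on $Y^\perp$.

The abstract group of isometries of $b$ is classical; see, for example,
\cite{Sz}. For the forms that come from geometrically quasisemisimple
involutions, Lemma \ref{lem:isom} overlaps with
\cite[Proposition 8.9 and Corollary 8.10]{ALS}. We need it for all forms.

\begin{lem}
\label{lem:isom}
The group $\Isom(E,b)_\sm$ has a rigid decomposition $\Sp(Y)\ltimes U$, and has
dimension $\binom{\dim I+1}{2}$. The group $U$ is trivial if and only if $R$ is
zero. We have $E^U\cap[U,E]=R$ and $E^U+[U,E]=R^\perp$.
\end{lem}

\begin{proof}
Let $J$ be the subgroup scheme of isometries $g$ with $(g-1)E\subseteq I$.
Equivalently, $J$ is the pointwise fixer of $I^\perp$. Every $k$-rational
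isometry $g$ lies in $J$, because $b(gx-x,gx-x)=b(gx,gx)+b(x,x)=0$. So $J$
equals $\Isom(E,b)_\sm$ as soon as it is smooth.

A complement $W$ to $R$ in $I^\perp$ is nondegenerate, and is fixed by $J$.
Put $E'=W^\perp$. It contains $I$, and the orthogonal of $I$ in $E'$ is $R$.
Choose a complement $R'$ to $R$ in $Y^\perp\cap E'$. Then $E'$ equals
$I\oplus R'$, and $b$ pairs $R$ perfectly with $R'$. Let $b'$ be the symmetric
form on $E'$ that agrees with $b$ on $I\times E'$ and vanishes on
$R'\times R'$. It is alternating and nondegenerate. Since $b-b'$ factors
through $E'/I$, an automorphism $g$ of $E'$ with $(g-1)E'\subseteq I$, over any
$k$-algebra, preserves $b$ if and only if it preserves $b'$.

Thus $J$ is the pointwise fixer of the totally isotropic subspace $R$ in
$\Sp(E',b')$. That is, $J$ equals $\Sp(Y)\ltimes U$, where $U$ is the unipotent
radical of the parabolic subgroup of $\Sp(E',b')$ that stabilizes $R$. This
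group $U$ is split, of class at most $2$, and of dimension
$\dim Y\dim R+\binom{\dim R+1}{2}$. In particular, $J$ is smooth of the stated
dimension, and $U$ is trivial exactly when $R$ is zero.

If $Y$ is nonzero, then the center $\mu_2$ of $\Sp(Y)$ has weight spaces $Y$
and $Y^\perp$. A point of $U$ that commutes with $\mu_2$ preserves both. It
acts trivially on $Y\cong I/R$, so it commutes with $\Sp(Y)$. Hence the
decomposition is rigid.

The last assertion is clear if $R$ is zero. Otherwise, note that $U$ contains
the maps $x\mapsto x+b'(x,r)r$ and $x\mapsto x+b'(x,r)y+b'(x,y)r$ of $E'$, for
all $r\in R$ and $y\in Y$. A vector in $E'$ fixed by these is $b'$-orthogonal
to $I$, so lies in $R$. Thus $E^U$ equals $I^\perp$, and $[U,E]=(E^U)^\perp$
equals $I$.
\end{proof}

A real grading $E=\bigoplus E(a)$ defines a \emph{filtration}
$F_t=\bigoplus_{a\ge t}E(a)$. Define $F_{>t}$ similarly. The building
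$\Sph(\GL(E))$ is the set of nontrivial filtrations, up to positive rescaling
of the index. The involution of $\GL(E)$ with fixed-point group $\Isom(E,b)$
carries $F$ to the filtration $t\mapsto(F_{>-t})^\perp$. We call $F$
\emph{self-dual} if it is fixed by this operation.

\begin{lem}
\label{lem:filtrations}
If $R$ is zero, then every self-dual filtration is defined by an element of
$\bX_*(T)\otimes\mathbb R$, for some torus $T$ in $\Isom(E,b)$. If $R$ is
nonzero, then this fails for the self-dual filtration with steps $F_1=R$,
$F_0=R^\perp$, and $F_{-1}=E$.
\end{lem}

\begin{proof}
A self-dual filtration is determined by the flag $(F_t)_{t>0}$. This flag is
totally isotropic, so lies in $I$. If $R$ is zero, then $I$ is a symplectic
space. Choose a symplectic basis adapted to the flag, and let $T$ be the
corresponding diagonal torus in $\Sp(I)$. Some element of
$\bX_*(T)\otimes\mathbb R$ defines a filtration with the given terms for $t>0$.
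That filtration is self-dual, so it equals $F$.

A grading that comes from a torus in $\Isom(E,b)$ has $E(-1)$ totally
isotropic. If it defines the second filtration in the statement, then $E(-1)$
is a complement to $R^\perp$. Since $E(-1)\subseteq I\subseteq R^\perp$, this
forces $R$ to be zero.
\end{proof}

\subsection{Fixed points}

Let $X$ be a space of odd dimension $m\ge3$. Let $\Gamma$ be a subgroup of
$\Aut(\SL(X))$ such that $N=\Gamma\cap\PGL(X)$ is linearly reductive and has
index $2$. Put $G=(\SL(X)^\Gamma)^\circ_\sm$.

We identify $\Aut(\SL(X))$ with the group of automorphisms and
anti-automorphisms of the algebra $\End(X)$. It acts on $\GL(X)$, with an
anti-automorphism $\tau$ acting by $g\mapsto\tau(g)^{-1}$. The preimage
$\widehat N$ of $N$ in $\GL(X)$ is linearly reductive. Hence the algebra
$\mathcal B=\End(X)^N$ of its endomorphisms remains semisimple over $\ka$.
Since $k$ is separably closed, we obtain decompositions
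\[
X=\bigoplus_j V_j\otimes E_j,\qquad \mathcal B=\prod_j\End(E_j),
\]
where the $V_j$ are absolutely irreducible representations of $\widehat N$.
Each $V_j$ has odd dimension. Indeed, the trace $\End(V_j)\to k$ is a
surjection of representations of $\widehat N$, so it is nonzero on the
invariants, which are the scalars.

The constant group $\Gamma/N$ of order $2$ acts on $\mathcal B$, whether or not
$\Gamma\smallsetminus N$ has a rational point. Its generator $\sigma$ is an
anti-automorphism, as one sees over $\ka$. It permutes the indices $j$. If it
fixes $j$, then its restriction to $\End(E_j)$ is the adjoint involution of a
nondegenerate, symmetric bilinear form $b_j$ \cite[Chapter I]{KMRT}. Let $I_j$
and $R_j$ be the associated subspaces. We have
\begin{equation}
\label{eq:fixed}
\GL(X)^\Gamma=\{g\in\mathcal B^\times\mid\sigma(g)g=1\}\cong
\prod_{\{j,\sigma j\},\ \sigma j\ne j}\GL(E_j)\times
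\prod_{\sigma j=j}\Isom(E_j,b_j).
\end{equation}

\begin{prop}
\label{prop:critical}\hfill
\begin{enumerate}[label=(\alph*)]
\item The map $(\SL(X)^\Gamma)^\circ\to(\PGL(X)^\Gamma)^\circ$ is an
isomorphism.
\item $G$ has a rigid decomposition $L\ltimes U$.
\item If $U$ is trivial, then $\Gamma$ acts completely reducibly. Otherwise,
the stabilizer $Q(U)$ in $\SL(X)$ of the flag
$X^U\cap[U,X]\subseteq X^U+[U,X]$ is a $\Gamma$-stable parabolic subgroup with
no $\Gamma$-stable Levi component.
\item $\SL(X)^\Gamma$ is smooth if and only if exactly one $b_j$ fails to be
alternating, and that form has rank $1$. In this case, $U$ is trivial.
\item If $\Gamma(k)$ contains a non-inner, quasisemisimple automorphism of
$\SL(X)$, then $(\SL(X)^\Gamma)^\circ$ is smoothable.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $C$ be the identity component of the preimage of
$(\PGL(X)^\Gamma)^\circ$ in $\SL(X)$. The morphism
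$(\gamma,g)\mapsto g^{-1}\gamma(g)$ maps $\Gamma\times C$ to the \'etale group
$\mu_m$, and is trivial on $\Gamma\times1$. So it is trivial, and $C$ equals
$(\SL(X)^\Gamma)^\circ$. The map $C\to(\PGL(X)^\Gamma)^\circ$ is \'etale and
surjective. Its kernel lies in $\mu_m^\Gamma$, which is trivial because
non-inner automorphisms invert $\mu_m$.

For (b), note that the determinant maps $\GL(X)^\Gamma$ into $\mu_2$. Thus $G$
equals $(\GL(X)^\Gamma)^\circ_\sm$, and we conclude by \eqref{eq:fixed} and
Lemma \ref{lem:isom}. These also show that $U$ is trivial exactly when every
$R_j$ is zero.

For (c), we may work with $\GL(X)$. Theorem \ref{thm:transfer}, applied to $N$
with $\Delta$ trivial, identifies $\Sph(\GL(X))^N$ with the building of
$\mathcal B^\times=\prod\GL(E_j)$. Since $N$ contains $\Gamma^\circ$, this
identifies $\Sph(\GL(X))^\Gamma$ with the set of points fixed by the involution
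$\theta(g)=\sigma(g)^{-1}$ of $\mathcal B^\times$. Such a point is represented
by a family of filtrations $F^j$ of the $E_j$, where $F^j$ is self-dual if
$\sigma j=j$, and $F^{\sigma j}=\theta F^j$ otherwise. A pair
$(F^j,\theta F^j)$ comes from a torus in the corresponding factor of
\eqref{eq:fixed}. If all the $R_j$ are zero, then Lemma \ref{lem:filtrations}
shows that every fixed point is toral, and Corollary \ref{cor:cr} gives
complete reducibility.

If some $R_j$ is nonzero, then let $x$ be the fixed point given by
$R_j\subseteq R_j^\perp\subseteq E_j$, as in Lemma \ref{lem:filtrations}, for
$\sigma j=j$, and by the trivial filtration for the other indices. It is not
toral. By Lemma \ref{lem:toral}, the $\Gamma$-stable group $P(x)$ has no
$\Gamma$-stable Levi component. The last assertion of Lemma \ref{lem:isom}
shows that $P(x)\cap\SL(X)$ is $Q(U)$.

For (d), the Lie algebra of $\Isom(E_j,b_j)$ is the space of self-adjoint
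endomorphisms, which has dimension $\binom{\dim E_j+1}{2}$. Also,
$\mathfrak{gl}(X)$ is the direct sum of $\mathfrak{sl}(X)$ and the scalars, on
which $\Gamma$ acts trivially. Therefore
\[
\dim\Lie(\SL(X)^\Gamma)-\dim G=-1+\sum_{\sigma j=j}
\left(\binom{\dim E_j+1}{2}-\binom{\dim I_j+1}{2}\right).
\]
Smoothness is equivalent to the vanishing of this number, which gives the
stated criterion. When it holds, each $I_j$ is $0$ or $E_j$, so each $R_j$ is
zero.

For (e), let $\tau$ be the anti-automorphism given by the hypothesis, so that
$\tau$ restricts to $\sigma$ on $\mathcal B$. There is a nondegenerate bilinear
form $\beta$ on $X$, not necessarily symmetric, with
$\beta(ax,y)=\beta(x,\tau(a)y)$ for all $a\in\End(X)$. A stable Borel--torus
pair provides a basis $e_{-n},\dots,e_n$ of $X$ such that $\tau$ exchanges the
coordinate projections onto $ke_i$ and $ke_{-i}$. Thus $\beta(e_i,e_l)$
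vanishes unless $i+l=0$. Let $X^+$ be the radical of the alternating form
$\beta(x,y)-\beta(y,x)$. It is spanned by those $e_i$ for which
$\beta(e_i,e_{-i})=\beta(e_{-i},e_i)$. Hence $\beta$ is symmetric and
nondegenerate on $X^+$, and
\begin{equation}
\label{eq:values}
\beta(x,x)\in k^2\cdot\beta(e_0,e_0)\quad\text{for all $x\in X^+$},
\end{equation}
where $k^2$ is the subfield of squares.

Fix $j$ with $\sigma j=j$. Since $\tau$ fixes the projection onto
$V_j\otimes E_j$, this summand is orthogonal, on both sides, to the others. For
$v,v'\in V_j$, the form $\beta(v\otimes\cdot\,,v'\otimes\cdot)$ on $E_j$
satisfies the same adjunction formula as $b_j$, so it equals $c(v,v')b_j$ for
some scalar $c(v,v')$. Let $V^+$ be the radical of the alternating form
$c(v,v')-c(v',v)$. Its dimension is odd, like that of $V_j$. The space
$V^+\otimes E_j$ is an orthogonal summand of $X^+$, so $c$ is nondegenerate on
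$V^+$. It cannot be alternating there, so $c(v,v)$ is nonzero for some
$v\in V^+$.

Applying \eqref{eq:values} to $v\otimes E_j$, we see that the values $b_j(e,e)$
lie in a single $k^2$-line. Thus $I_j$ has codimension at most $1$ in $E_j$.
Since $b_j$ is alternating over $k$ if and only if it is so over $\ka$, the
dimension of $I_j$ does not change when we replace $k$ by $\ka$. By
\eqref{eq:fixed} and Lemma \ref{lem:isom}, neither does that of $G$.
\end{proof}

\begin{rem}
\label{rem:compare}
Suppose that $\Gamma$ is smooth, that every element of $\Gamma(\ka)$ acts
quasisemisimply on a reductive group $\Gt_\ka$, and that there is a critical
component. Some $\gamma\in\Gamma(\ka)$ of $2$-power order acts on that component
by a non-inner automorphism, which is an involution by Lemma
\ref{lem:one-element}(b). For the group generated by this involution there is
just one form $b_j$, and it has rank $m\ge3$. By Proposition
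\ref{prop:critical}(a, d), the fixed-point group of $\gamma$ on
$(\Gt_\ad)_\ka$ is not smooth. So the hypotheses of \cite[Theorem 3]{ALS} fail.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof-main}

We return to an arbitrary field, and to Notation \ref{notn:main}.

\thmmain*

\begin{proof}
We begin over $\ks$. Let $\Gt_i$ be the almost-simple components of
$(\Gt_\sico)_\ks$, and $\Gamma_i$ their stabilizers. By Lemma
\ref{lem:components}(c) and Proposition \ref{prop:noncritical}(a), either
Proposition \ref{prop:noncritical}(b) or Proposition \ref{prop:critical} applies
to the image of each $\Gamma_i$ in $\Aut(\Gt_i)$.

Let $H$ and $H'$ be the largest smooth, connected, $\Gamma$-fixed subgroups of
$(\Gt_\sico)_\ks$ and $(\Gt_\ad)_\ks$. By Lemma \ref{lem:components}(a), the
group $H$ has a rigid decomposition $L_H\ltimes U_H$. The map $H\to H'$ is
surjective: use Lemma \ref{lem:lift-tori} on the non-critical components, and
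Proposition \ref{prop:critical}(a) on the critical ones. Since $H$ maps into
$G_\ks$, and $G_\ks$ into $H'$, it follows that $G_\ks$ maps onto $H'$, and is
generated by the image of $H$ and by $G_\ks\cap Z(\Gt)_\ks$. The latter group
contains the maximal torus $Z_0$ of $(Z(\Gt)^\Gamma)_\ks$, with finite
quotient. As $G_\ks$ is smooth and connected, we obtain a surjection
\begin{equation}
\label{eq:isogeny}
Z_0\times H\longrightarrow G_\ks.
\end{equation}
Its kernel is finite and lies in $Z_0\times Z(\Gt_\sico)_\ks$, so it is central
and of multiplicative type. By Lemma \ref{lem:rigid}(a), the group $G_\ks$ has
a rigid decomposition with unipotent part isomorphic to $U_H$.

We prove (1). The unipotent part is the largest smooth, connected, unipotent,
normal subgroup of $G_\ks$. It is therefore Galois stable, and descends to a
subgroup $U$ of $G$. This subgroup is split because it is split over $\ks$
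\cite[Theorem B.3.4]{CGP}. If $T$ is a maximal torus in $G$, then, by Lemma
\ref{lem:rigid}(b), a unique complement to $U_\ks$ contains $T_\ks$. By
uniqueness it is Galois stable, and so descends to $k$.

We prove (2). Conditions (b) and (c) are equivalent by Corollary \ref{cor:cr}.
Let $U_i$ be the projection of $U_H$ to $\Gt_i$. By Lemma
\ref{lem:components}(a), it is the unipotent radical of
$(\Gt_i^{\Gamma_i})^\circ_\sm$. If $G$ is reductive, then all the $U_i$ are
trivial, so each $\Gamma_i$ acts completely reducibly on $\Gt_i$. Now (b)
follows from Lemma \ref{lem:components}(b) and Corollary \ref{cor:cr}.

Suppose instead that $G$ is not reductive. Put $Q_i=\Gt_i$ if $U_i$ is trivial.
For each other $i$, identify $\Gt_i$ with some $\SL(X)$, and put $Q_i=Q(U_i)$,
as in Proposition \ref{prop:critical}(c). The space $X$ is determined by
$\Gt_i$ up to isomorphism and duality, and taking annihilators carries the flag
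that defines $Q(U_i)$ to the analogous flag in $X^*$. Thus $Q=\prod Q_i$ is
attached to the subgroup $U_H$ by a rule that commutes with isomorphisms and
with field extensions. Since $U_H$ is preserved by the Galois group and by
$\Gamma(\ka)$, so is $Q$. Also, $\Gamma^\circ$ preserves each $Q_i$. Hence $Q$
descends to a $\Gamma$-stable parabolic subgroup of $\Gt_\sico$. A
$\Gamma$-stable Levi component of it would give a $\Gamma_i$-stable Levi
component of every $Q_i$, contrary to Proposition \ref{prop:critical}(c). So
(b) fails. The final assertion of (2) follows from (c) and Lemma
\ref{lem:toral}.

We prove (3). If there is no critical component, then $(\Gt_\ad)^\Gamma$ is
smooth by Lemma \ref{lem:components}(a) and Proposition
\ref{prop:noncritical}(b). Whenever $(\Gt_\ad)^\Gamma$ is smooth, Proposition
\ref{prop:critical}(a, d) shows that every $U_i$ is trivial, so $G$ is
reductive. In that case, $G$ maps onto $((\Gt_\ad)^\Gamma)^\circ$, whose base
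change is $H'$. Thus $(\Gt^\Gamma)^\circ$ lies in $Z(\Gt)^\Gamma\cdot G$, and
so equals its identity component $(Z(\Gt)^\Gamma)^\circ\cdot G$.

Finally, we prove (4). By \eqref{eq:isogeny} and its analogue over $\ka$, we
have $\dim G=\dim Z_0+\dim H$ and
$\dim\Gt^\Gamma=\dim Z_0+\dim(\Gt_\sico)^\Gamma$. These are equal by Lemma
\ref{lem:components}(a) and Propositions \ref{prop:noncritical}(b) and
\ref{prop:critical}(e).
\end{proof}

\begin{rem}
We proved the surjectivity of $H\to H'$ directly, rather than quoting
\cite[Lemma 4.1.1]{ALS}, because over an imperfect field it can fail for a
general action. Suppose that $p$ equals $2$ and $t\in k$ is not a square, and
let $\Gamma$ be generated by conjugation by
$g=\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$. Then
$(\SL_2^\Gamma)_\sm$ is trivial \cite[Example 10.3.4]{ALS}, while the unit group
of $k[g]$ maps onto a smooth, one-dimensional subgroup of $\PGL_2^\Gamma$.
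\end{rem}

Now suppose that $\Gamma$ is smooth, and preserves a Borel--torus pair over
$\ka$. In this setting, \cite[Conjecture 9.2]{ALS} considers a map from a subset
of $\Sph(G/U)$ to $\Sph(\Gt)$, assembled from the maps $\Sph(T)\to\Sph(\Gt)$
for split tori $T$ in $G$. When $G$ is reductive, it is the functorial map on
all of $\Sph(G)$. The conjecture predicts that this map is a bijection onto
$\Sph(\Gt)\cap\Sph(\Gt_\ks)^{\Gamma(\ks)}$, which equals $\Sph(\Gt)^\Gamma$ by
\cite[Lemma 4.4.2]{ALS}.

\begin{cor}
\label{cor:conj}
The conclusion of \cite[Conjecture 9.2]{ALS} holds if and only if $G$ is
reductive.
\end{cor}

\begin{proof}
The image of the map consists of toral points. Apply Theorem
\ref{thm:main}(2).
\end{proof}

\begin{example}
The conjecture already fails for the action, due to Bauman and Cotner, in
\cite[Example 8.12]{ALS}. Suppose that $p$ equals $2$ and $t\in k$ is not a
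square. Let $\Gamma$ be generated by the involution of $\SL_3$ attached to the
diagonal form $\langle1,1,t\rangle$. Then $I=R$ is the line through $(1,1,0)$.
So $G$ is the additive group, and there are no toral points. However,
$\Sph(\SL_3)^\Gamma$ consists of one point, given by the flag
$R\subset R^\perp$.
\end{example}

\begin{example}
\label{ex:S3}
The smoothness of $(\Gt_\ka)^\Delta$ cannot be dropped from Theorem
\ref{thm:transfer}, as a finite variant of \cite[Example 10.3.5]{ALS} shows. Let
$k$ be algebraically closed of characteristic $2$, and let $\omega$ be a
primitive cube root of unity. Let $\Gamma\cong S_3$ be the group of
automorphisms of $\SL_3$ generated by conjugation by
$\operatorname{diag}(\omega,\omega,1)$ and by the inverse-transpose map
$\gamma$. The ordered basis $(1,1,0)$, $(1,1,1)$, $(0,1,1)$ gives a
$\gamma$-stable Borel--torus pair. Thus $\langle\gamma\rangle$, which has index
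$3$, acts completely reducibly, and the action of $\Gamma$ is weakly
quasisemisimple. The forms $b_j$ for $\Gamma$ are $\langle1,1\rangle$ and
$\langle1\rangle$. So $G$ is the additive group, and $\Gamma$ does not act
completely reducibly.
\end{example}

\section{Proof of Theorem \ref{thm:relative}}
\label{sec:proof-relative}

\thmrelative*

\begin{proof}
The scheme $\cG^\Gamma$ is affine and finitely presented over $S$. By
\cite[Proposition 3.1.3]{Co}, it suffices to show that it is smooth, and that
its geometric fibers have reductive identity components. We may therefore assume
that $S$ is the spectrum of a strictly Henselian local ring $\mathcal O$, and
consider only the special fiber. Let $p$ be the characteristic exponent of the
residue field.

Now $\cG$ is split, so it is the product of its almost-simple components
$\cG_i$, and $\Gamma$ permutes them. As in Lemma \ref{lem:components}(a), the
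group $\cG^\Gamma$ is a product of groups $\cG_i^{\Gamma_i}$. For
$\gamma\in\Gamma_i$, the group $\cG_i^\gamma$ is a direct factor of
$\cG^\gamma$, so the hypotheses pass to $(\cG_i,\Gamma_i)$. Thus we may assume
that $\cG$ is almost simple.

Let $\Delta$ be a Sylow $p$-subgroup of $\Gamma$, taken to be trivial if $p$
equals $1$. Suppose that $\gamma\in\Delta$ is inner on the geometric special
fiber. By Lemma \ref{lem:one-element}(b), it is trivial there. Since $S$ is
connected, the smooth group $\cG^\gamma$ then has the same relative dimension
as $\cG$ everywhere. The closed immersion $\cG^\gamma\to\cG$ is thus an
isomorphism on all fibers, hence an isomorphism. It follows that $\Delta$ acts
on $\cG$ through a $p$-subgroup of the automorphism group of the Dynkin
diagram, and such a subgroup is cyclic. By hypothesis, $\cG^\Delta$ is smooth.
By Lemma \ref{lem:one-element}(a) and Theorem \ref{thm:transfer}, the geometric
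special fiber of $\cG^\Gamma$ has reductive identity component.

Finally, let $A$ be an $\mathcal O$-algebra, and $J$ an ideal of square zero.
Any point of $\cG^\Gamma(A/J)$ lifts to some $g\in\cG^\Delta(A)$. The cocycle
$\gamma\mapsto g^{-1}\gamma(g)$ takes values in the $\mathcal O[\Gamma]$-module
$\Lie(\cG)\otimes_{\mathcal O}J$, and vanishes on $\Delta$. The index of
$\Delta$ is invertible in $\mathcal O$, so restriction to $\Delta$ is injective
on $H^1$. Hence the cocycle equals $v-\gamma v$ for some $v$, and $gv$ is a
lift in $\cG^\Gamma(A)$. Thus $\cG^\Gamma$ is smooth.
\end{proof}

\end{document}
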